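\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Minimal Output R\'enyi Entropy of Cloning Channels for Spinor,
Rectangular and Squeezed Coherent States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Solovej proved that coherent states minimize the output entropies of
the cloning channels between symmetric representations of $SU(N)$. We prove
this for all R\'enyi entropies of integer order $n\geq2$ in six other families
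of representations, three compact and three noncompact, in every rank and for
any numbers of input and output copies. They include the cloning of fermionic
Gaussian states, of Slater determinants at half filling, and of multimode
squeezed vacua. At order $2$ we also prove it for every rectangular Young
diagram of $SU(N)$. The minimizers are exactly the coherent states. The von
Neumann entropy is not treated.
\end{abstract}

\section{Introduction}

Wehrl \cite{W} assigned to a quantum state the classical entropy of its Husimi
function and conjectured that coherent states make it smallest. Lieb \cite{L}
proved this for the Heisenberg group. Lieb and Solovej proved it for $SU(2)$
\cite{LS1} and for the symmetric representations of $SU(N)$ \cite{LS2}, and they
suggested that it holds for a wide class of Lie groups. There is now much
support for this. According to \cite[Section 1]{Re}, Zhang \cite{Zh} has settled
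the entropy and the moments of order $p>1$ for all compact connected semisimple
groups. The groups $SU(1,1)$ and $SU(N,1)$ are covered by \cite{Ku} and
\cite{Ka}. Integer moments were known earlier, for compact groups \cite{Su} and
for holomorphic discrete series \cite{vHZ}.

The main theorem of \cite{LS2} is a stronger, fully quantum statement, and much
less is known about its extension. Let $V_\lambda$ and $V_\mu$ be irreducible
representations with highest weights $\lambda$ and $\mu$, and let $P$ project
$V_\lambda\otimes V_\mu$ onto its Cartan component $V_{\lambda+\mu}$. Up to a
constant,
\begin{equation}\label{eq:cartan}
\rho\mapsto P(\rho\otimes I)P
\end{equation}
is a quantum channel. When $\lambda=M\omega$ and $\mu=k\omega$, it turns $M$
copies of a coherent state of $V_\omega$ into $M+k$ approximate copies, and we
call it a cloning channel. For $V_\omega=\C^N$ it is Werner's cloner \cite{We},
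and Lieb and Solovej showed that the output of a coherent state majorizes all
other outputs. Wehrl's inequality is the limit $k\to\infty$ of this result. No
way back from the limit to finite $k$ is known.

Aschieri \cite{As} asked whether majorization holds for all the channels
(\ref{eq:cartan}) of the unitary groups. Reuvers \cite{Re} proved it when
$V_\mu$ is $\C^N$ or its dual, gave counterexamples in general, and noted that
coherent states still appear to minimize the entropy in those examples. The
natural conjecture is therefore about the output entropies themselves.

We prove that conjecture for the R\'enyi entropies
$S_n(\sigma)=(1-n)^{-1}\ln\Tr\sigma^n$ of the following cloning channels, with
$M$ and $k$ arbitrary.
\begin{itemize}
\item All integers $n\geq2$, when $V_\omega$ is a half-spin representation of
$Spin(2q)$, the representation $\Lambda^q\C^{2q}$ of $SU(2q)$, or the last
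fundamental representation of $Sp(q)$. The same holds for the three bosonic
counterparts, which belong to $Sp(2q,\R)$, $SU(q,q)$ and $SO^*(2q)$
(Theorem~\ref{thm:main}).
\item The order $n=2$, when $V_\omega=\Lambda^b\C^N$ for any $b$ and $N$, that
is, for all rectangular Young diagrams (Theorem~\ref{thm:rect}).
\end{itemize}
We know of no earlier result of this kind for these channels beyond the cases of
low rank or a single row. We do not obtain the von Neumann entropy, non-integer
orders, majorization, or general pairs $\lambda,\mu$. In these respects the
paper falls short of the full conjecture.

The argument is different from the induction in \cite{LS2}. By Howe duality
\cite{Ho}, the projection $P$ is an average of rotations that mix the copies.
The trace of the $n$-th power of the output is then an average of partial traces
of such rotations. Each of these partial traces is a determinant times another
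rotation, and the determinant is nonnegative. Rotations have norm one and fix
the coherent state, which gives the inequality. For a general rectangle the
determinant is complex, but for $n=2$ its phase can be integrated out by a
M\"obius change of variables.

Several ingredients are borrowed. Writing an integer moment as an expectation in
$n$ replicas is standard; see \cite{Su} for Husimi functions, \cite{GL} for
bosonic channels and \cite{AK} for spin alignment. Howe duality is used for
cloning and tomography of Gaussian states in \cite{HL,CF}. The linear fractional
map in (\ref{eq:flat}) is Liv\v sic's characteristic function, which Neretin
\cite{Ne} applied to integrals over the classical groups.

\section{Representations on Invariant Vectors in Fock Space}\label{sec:rep}

Let $\cA$ be one of the three real algebras
$$
\R,\qquad
\C=\left\{\begin{pmatrix}z&0\\0&\bar z\end{pmatrix}\right\},\qquad
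\mathbb H=\left\{\begin{pmatrix}z&w\\-\bar w&\bar z\end{pmatrix}\right\},
$$
acting on $L_1=\C$, $\C^2$ and $\C^2$, respectively. Let $L_M$ be the direct sum
of $M$ copies of $L_1$. The unitary operators on $L_M$ that are $M\times M$
matrices over $\cA$ form a compact group $H_M$, equal to $O(M)$, $U(M)$ or
$Sp(M)$. It contains all real orthogonal transformations of the copies. All
determinants below are ordinary determinants of complex matrices.

We put $\eps=-1$ for fermions and $\eps=1$ for bosons. The Fock space $\cF(K)$
over a finite dimensional space $K$ consists of power series in anticommuting or
commuting variables, and its vacuum $\Omega$ is the constant $1$. If $X$ is a
contraction on $K$, its second quantization $\Gamma(X)$ acts as $X^{\otimes j}$
on the $j$-particle space. It is multiplicative and strongly continuous in $X$,
and
\begin{equation}\label{eq:Gamma}
\|\Gamma(X)\|\leq1,\qquad \Gamma(X)\Omega=\Omega .
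\end{equation}

Fix $q\geq1$ and let $\cF_M=\cF(L_M\otimes\C^q)$. For $X$ acting on $L_M$ we
abbreviate $\Gamma(X\otimes I)$ to $\Gamma(X)$. Define
\begin{equation}\label{eq:P}
P_M=\int_{H_M}\Gamma(U)\,dU,\qquad \cH_M=P_M\cF_M ,
\end{equation}
with normalized Haar measure. Thus $\cH_M$ is the space of invariant vectors.
These vectors have even particle number, because $-I\in H_M$. Hence no fermionic
signs arise when we take their tensor products or move them past other tensor
factors.

The $H_M$-invariant Hermitian operators that are quadratic in the creation and
annihilation operators are sums over the copies. They generate a unitary
representation of a connected Lie group $G$ that commutes with $\Gamma(H_M)$.
By Howe duality \cite{Ho}, $\cH_M$ is irreducible under $G$, and $\Omega$ is an
extreme weight vector (see the appendix). Up to coverings and scalars, the six
cases are as follows.
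\begin{center}
\begin{tabular}{c|c|cc|c}
$\cA$&$H_M$&$G$, fermions&highest weight&$G$, bosons\\ \hline
$\R$&$O(M)$&$Spin(2q)$&$M\omega_{\text{half-spin}}$&$Sp(2q,\R)$\\
$\C$&$U(M)$&$SU(2q)$&$M\omega_q$&$SU(q,q)$\\
$\mathbb H$&$Sp(M)$&$Sp(q)$&$M\omega_q$&$SO^*(2q)$
\end{tabular}
\end{center}
For bosons, $\cH_M$ is a lowest weight representation of scalar type.

The {\bf coherent vectors} of $\cH_M$ are the vectors $g\Omega$, $g\in G$, up to
a phase, and the projections onto them are the coherent states. They have the
form $\otimes^Mu$ with $u$ coherent in $\cH_1$. For $\cA=\R$ the vector $u$ is
an even pure Gaussian state of $q$ fermionic modes, or a squeezed vacuum of $q$
bosonic modes. For $\cA=\C$ and fermions, a particle-hole transformation turns
$u$ into a Slater determinant of $q$ particles in $2q$ orbitals. We use the
standard fact \cite{Pe} that a unit vector $c\,e^Q$, with $Q$ an invariant
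homogeneous quadratic polynomial, is coherent.

The cases of equality will be identified with the following version of the
Kac--Bernstein characterization of Gaussians. Let $R\in H_{2M}$ be the rotation
by $\pi/4$ in the plane of the copies numbered $1$ and $M+1$.

\begin{lm}\label{lm:coh}
If $\psi\in\cH_M$ is a unit vector and
$\Gamma(R)(\psi\otimes\psi)=\psi\otimes\psi$, then $\psi$ is coherent.
\end{lm}
\begin{proof}
The hypothesis is preserved by $G$. By irreducibility we may therefore assume
that the constant term $\psi(0)=\langle\Omega|\psi\rangle$ is not zero. The
vector $\psi\otimes\psi$ is also fixed by permutations of the copies within each
factor. It is thus fixed by the rotation by $\pi/4$ in each of the planes
$(j,M+j)$, and by the product of these rotations. In terms of power series,
$$
\psi\Big(\frac{w+w'}{\sqrt2}\Big)\,\psi\Big(\frac{w'-w}{\sqrt2}\Big)
=\psi(w)\,\psi(w').
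$$
Put $w'=0$ and recall that $\psi$ is even. We get
$\psi(w/\sqrt2)^2=\psi(0)\psi(w)$. Even series commute, so the formal series
$Q=\ln(\psi/\psi(0))$ satisfies $2Q(w/\sqrt2)=Q(w)$. It is therefore homogeneous
of degree two. It is invariant because $\psi$ is, and $\psi=\psi(0)e^Q$.
\end{proof}

\section{The Quantum Channels}\label{sec:chan}

Since $H_M\times H_k\subset H_{M+k}$, we have
$\cH_{M+k}\subset\cH_M\otimes\cH_k$. This subspace is irreducible and contains
$\Omega\otimes\Omega$, so it is the Cartan component. For a density matrix
$\rho$ on $\cH_M$ we define
$$
\cT^k(\rho)=P_{M+k}(\rho\otimes I)P_{M+k},\qquad
\cW^k(\rho)=\Tr_{\cF_M}\big[(\rho\otimes I)P_{M+k}\big].
$$
Here $I$ is the identity on $\cF_k$. Since $P_{M+k}=P_{M+k}(I\otimes P_k)$, the
operator $\cW^k(\rho)$ vanishes on the orthogonal complement of $\cH_k$, and $I$
could equally well be the identity on $\cH_k$. Thus $\cT^k$ is the map
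(\ref{eq:cartan}). The map $\cW^k$ is the analog of the measure-and-prepare map
of \cite{LS2}. Both are covariant under $G$.

For fermions, Schur's lemma shows that both maps multiply the trace by
$\dim\cH_{M+k}/\dim\cH_M$. They become quantum channels when divided by this
number. For bosons the same is true, with formal degrees in place of dimensions,
when $M$ is so large that $\cH_M$ is square integrable. We make no such
assumption and allow traces of positive operators to be infinite.

For a unit vector $\psi$ let $J_\psi\varphi=\psi\otimes\varphi$, and write
$\cT^k(\psi)$ and $\cW^k(\psi)$ for the outputs of $|\psi\rangle\langle\psi|$.
Then
\begin{equation}\label{eq:W}
\cT^k(\psi)=P_{M+k}J_\psi J_\psi^*P_{M+k},\qquad
\cW^k(\psi)=J_\psi^*P_{M+k}J_\psi .
\end{equation}
These operators are $ZZ^*$ and $Z^*Z$ with $Z=P_{M+k}J_\psi$, so the traces of
their $n$-th powers agree.

\begin{lm}[{\bf Pure states suffice}]\label{lm:pure}
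Let $n\geq2$ and suppose that $\kappa=\Tr\cW^k(\Omega)^n$ is finite. Suppose
that $\Tr\cW^k(\psi)^n\leq\kappa$ for all unit vectors $\psi\in\cH_M$, with
equality only if $\psi$ is coherent. Then $\Tr\cT^k(\rho)^n\leq\kappa$ and
$\Tr\cW^k(\rho)^n\leq\kappa$ for all density matrices $\rho$. In either
inequality, equality holds if and only if $\rho$ is a coherent state.
\end{lm}
\begin{proof}
Write $\rho=\sum_jp_j|\psi_j\rangle\langle\psi_j|$ with $p_j>0$. The
inequalities follow from the triangle inequality for the Schatten $n$-norm, and
coherent states give equality by covariance. The norm is strictly convex, so
equality forces all the $\psi_j$ to be coherent and to have the same output.

It remains to see that a coherent state is determined by its output. A vector
$\varphi$ satisfies $\cW^k(\Omega)\varphi=\varphi$ exactly when
$\Omega\otimes\varphi\in\cH_{M+k}$. Such a power series is invariant under
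permutations of the copies and does not depend on the first copy, so it is
constant. By covariance, $1$ is a simple eigenvalue of $\cW^k(\otimes^Mu)$ and
of $\cT^k(\otimes^Mu)$. The eigenvectors are $\otimes^ku$ and $\otimes^{M+k}u$,
and either one determines $u$ up to a phase.
\end{proof}

\section{The Main Theorem for Quantum Channels}\label{sec:main}

We write an operator $U_i$ on $L_M\oplus L_k$ in block form as
$$
U_i=\begin{pmatrix}D_i&B_i\\C_i&A_i\end{pmatrix},
$$
so that $A_i$ acts on $L_k$.

\begin{thm}[{\bf Main Theorem: Minimal output R\'enyi entropy}]\label{thm:main}
Consider any of the six cases of Section~\ref{sec:rep}, with $q,M,k\geq1$. For
every integer $n\geq2$ and every density matrix $\rho$ on $\cH_M$,
$$
\Tr\cT^k(\rho)^n\leq\Tr\cT^k(\Omega)^n
=\lim_{t\uparrow1}\int_{(H_{M+k})^n}
\det(I-\eps t^nA_1\cdots A_n)^{-\eps q}\,dU_1\cdots dU_n .
$$
The same holds with $\cW^k$ in place of $\cT^k$. If the right side is finite, as
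it always is for fermions, then equality holds if and only if $\rho$ is a
coherent state.
\end{thm}

For the normalized channels this says that coherent states are the only
minimizers of $S_n$. By summing over $n$, they also maximize the trace of $f$ of
the output for every power series $f$ with nonnegative coefficients that
converges on $[0,1]$ and vanishes at $0$.

The proof rests on a formula for the partial trace of a second quantized
operator. Let $X=\left(\begin{smallmatrix}D&B\\C&A\end{smallmatrix}\right)$ be a
contraction on $K_0\oplus K_1$. When $I-\eps A$ is invertible, put
\begin{equation}\label{eq:flat}
X^\flat=D+\eps B(I-\eps A)^{-1}C .
\end{equation}
Given $x\in K_0$, the vector $y=\eps(I-\eps A)^{-1}Cx$ is the unique element of
$K_1$ for which the second component of $X(x,y)$ is $\eps y$. For this $y$,
\begin{equation}\label{eq:loop}
X(x,y)=(X^\flat x,\eps y).
\end{equation}
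Taking norms, we see that $X^\flat$ is a contraction, and that it is unitary if
$X$ is.

\begin{lm}[{\bf Partial trace}]\label{lm:trace}
For fermions, assume that $I+A$ is invertible. For bosons, assume that
$X=(I\oplus tI)Y$ with $Y$ a contraction and $0<t<1$. Then, for
$\Psi\in\cF(K_0)$,
$$
\Tr_{\cF(K_1)}J_\Psi^*\Gamma(X)J_\Psi
=\det(I-\eps A)^{-\eps}\,\langle\Psi|\Gamma(X^\flat)|\Psi\rangle .
$$
\end{lm}
\begin{proof}
We prove the polarized identity, with two vectors in place of $\Psi$.

For fermions, the matrix elements of $\Gamma(X)$ are the minors of $X$. Let
$\alpha$ and $\beta$ be subsets of equal size of an orthonormal basis of $K_0$,
and let $S$ run over all subsets of an orthonormal basis of $K_1$. Then
$$
\sum_S\det X_{\alpha\cup S,\,\beta\cup S}
=\det\begin{pmatrix}D_{\alpha\beta}&B_\alpha\\C_\beta&I+A\end{pmatrix}
=\det(I+A)\,\det(X^\flat)_{\alpha\beta},
$$
where the last step is Schur's determinant formula. If $\alpha$ and $\beta$ have
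different sizes, both sides of the identity vanish.

For bosons, $\Gamma(X)=(I\otimes\Gamma(tI))\Gamma(Y)$, and $\Gamma(tI)$ is trace
class. Both sides are therefore bounded sesquilinear forms, and it is enough to
compare them on exponential vectors $e^\xi$ and $e^\eta$. These satisfy
$\langle e^\xi|e^\eta\rangle=e^{\langle\xi,\eta\rangle}$ and
$\Gamma(X)e^\zeta=e^{X\zeta}$. Computing the trace with the exponential vectors
of $K_1$ gives the Gaussian integral
$$
\int_{K_1}e^{\langle\xi,D\eta\rangle+\langle\xi,Bz\rangle+\langle z,C\eta\rangle
-\langle z,(I-A)z\rangle}\,\frac{dz}{\pi^{\dim K_1}}
=\frac{e^{\langle\xi,X^\flat\eta\rangle}}{\det(I-A)} .
$$
It converges absolutely because $\|A\|\leq t<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi\in\cH_M$ be a unit vector and let $\Psi=\otimes^n\psi\in\cF_{nM}$. Fix
$0<t<1$, and let $\cN$ be the number operator on $\cF_k$.

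Take $U_1,\ldots,U_n\in H_{M+k}$. On $L_M\oplus\cdots\oplus L_M\oplus L_k$, with
$n$ summands $L_M$, let $\widehat U_i$ act as $U_i$ on the $i$-th and the last
summands and as the identity on the others. Let $\tau$ multiply the last summand
by $t$ and fix the others. Put
$$
X_t=\tau\widehat U_1\,\tau\widehat U_2\cdots\tau\widehat U_n .
$$
The $i$-th summand is acted on by $\widehat U_i$ only. This has two
consequences. First, the block of $X_t$ that maps $L_k$ to itself is
$t^nA_1\cdots A_n$. Second, the $i$-th factor $\psi$ of $\Psi$ can be contracted
directly with $\Gamma(\widehat U_i)$, so that
$$
J_\Psi^*\Gamma(X_t)J_\Psi
=\big(t^{\cN}J_\psi^*\Gamma(U_1)J_\psi\big)\cdots
\big(t^{\cN}J_\psi^*\Gamma(U_n)J_\psi\big).
$$
We take the trace, apply Lemma~\ref{lm:trace} to $X_t\otimes I_{\C^q}$, and
integrate over the $U_i$. By (\ref{eq:P}) and (\ref{eq:W}),
\begin{equation}\label{eq:replica}
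\Tr\big(t^{\cN}\cW^k(\psi)\big)^n
=\int w_t\,\langle\Psi|\Gamma(X_t^\flat)|\Psi\rangle\,dU_1\cdots dU_n ,
\end{equation}
where
$$
w_t=\det(I-\eps t^nA_1\cdots A_n)^{-\eps q}.
$$

The essential point is that $w_t>0$. Indeed, every element of $\cA$ is carried
to its entrywise complex conjugate by one fixed similarity, so a square matrix
over $\cA$ has a real determinant. The function
$s\mapsto\det(I-\eps sA_1\cdots A_n)$ is thus real. It equals $1$ at $s=0$ and
has no zero in $[0,1)$, because the $A_i$ are contractions.

Write $\cW=\cW^k(\psi)$. The left side of (\ref{eq:replica}) is the trace of the
$n$-th power of the positive operator $\cW^{1/2}t^{\cN}\cW^{1/2}$, and is
therefore real. For $\psi=\Omega$ the expectation in (\ref{eq:replica}) equals
$1$. Subtracting, and using (\ref{eq:Gamma}), we find
\begin{equation}\label{eq:deficit}
\begin{split}
&\Tr\big(t^{\cN}\cW^k(\Omega)\big)^n-\Tr\big(t^{\cN}\cW^k(\psi)\big)^n\\
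&\qquad=\int w_t\,\big(1-\operatorname{Re}\langle\Psi|\Gamma(X_t^\flat)|\Psi\rangle\big)
\,dU_1\cdots dU_n\ \geq\ 0 .
\end{split}
\end{equation}
As $t\uparrow1$, the operators $\cW^{1/2}t^{\cN}\cW^{1/2}$ increase strongly to
$\cW$. The traces of their $n$-th powers then increase to $\Tr\cW^n$, by the
min-max principle and Fatou's lemma. This proves the inequality for pure states,
as well as the formula for the value at $\Omega$. If that value is infinite
there is nothing more to prove.

Suppose now that it is finite and that $\psi$ gives equality. Let $\mathcal O$
be the open set of $(U_1,\ldots,U_n)$ for which $I-\eps A_1\cdots A_n$ is
invertible. On $\mathcal O$ we have $w_t\to w_1>0$ and $X_t^\flat\to X_1^\flat$,
and $X_1^\flat$ is unitary. Fatou's lemma applied to (\ref{eq:deficit}) shows
that $\Gamma(X_1^\flat)\Psi=\Psi$ almost everywhere on $\mathcal O$. By
continuity this holds at every point of $\mathcal O$.

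We choose one such point. Let $U_i=I$ for $i\geq3$. Let $U_2$ exchange the first
copy in $L_M$ with the first copy in $L_k$, multiply the other copies in $L_k$
by $-\eps$, and fix the rest. Let $U_1$ rotate by $\pi/4$ in the plane of the
first copy in $L_M$ and the first copy in $L_k$. Then
$I-\eps A_1\cdots A_n=\operatorname{diag}(1,2,\ldots,2)$, so the point is in
$\mathcal O$. Let $x_1$ and $x_2$ be the first copies in the first and second
summands $L_M$, and let $y$ be the first copy in $L_k$. On these variables,
$$
X_1(x_1,x_2,y)=\Big(\frac{x_1+x_2}{\sqrt2},\ y,\ \frac{x_2-x_1}{\sqrt2}\Big).
$$
By (\ref{eq:loop}),
$$
X_1^\flat(x_1,x_2)=\Big(\frac{x_1+x_2}{\sqrt2},\ \eps\,\frac{x_2-x_1}{\sqrt2}\Big),
$$
and $X_1^\flat$ fixes all other copies. A change of sign of one copy belongs to
$H_M$ and fixes $\psi$. Hence $\psi\otimes\psi$ is fixed by $\Gamma(R)$, and
$\psi$ is coherent by Lemma~\ref{lm:coh}. Lemma~\ref{lm:pure} completes the
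proof.
\end{proof}

\section{Rectangular Young Diagrams}

We return to $SU(N)$ and write $N=a+b$ with $a,b\geq1$. In this section
$H_M=U(M)$, the space $\cF_M$ is the fermionic Fock space over
$(\C^M\otimes\C^a)\oplus(\C^M\otimes\C^b)$, and $\Gamma(X)$ stands for
$\Gamma\big((X\otimes I)\oplus(\overline X\otimes I)\big)$. The invariant vectors
form the irreducible representation $\cH_M$ of $SU(N)$ whose Young diagram has
$b$ rows of length $M$ \cite{Ho}. The case $b=1$ is that of \cite{LS2}, and
$a=b$ is one of the cases of Theorem~\ref{thm:main}. Lemma~\ref{lm:coh} and
Section~\ref{sec:chan} apply without change.

\begin{thm}[{\bf Coherent states maximize the output purity}]\label{thm:rect}
For all $a,b,M,k\geq1$ and every density matrix $\rho$ on $\cH_M$,
$$
\Tr\cT^k(\rho)^2\leq\Tr\cT^k(\Omega)^2 ,
$$
and the same holds for $\cW^k$. Equality holds if and only if $\rho$ is a
coherent state.
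\end{thm}

Let $l=\min(M,k)$, and let $\mathcal B$ be the set of complex $l\times l$
matrices $z$ with $\|z\|<1$. Put
$$
h(z)=\det(I-zz^*),\qquad d\mu(z)=h(z)^{-2l}\,dz .
$$
We use three classical facts.
\begin{enumerate}
\item[(i)] If $m\geq2l$, an $l\times l$ corner of a Haar distributed element of
$U(m)$ has a law proportional to $h^m\,d\mu$ \cite{Hu,Ne}.
\item[(ii)] For $z\in\mathcal B$, the map
$$
\phi_z(v)=(I-zz^*)^{1/2}(I+vz^*)^{-1}(v+z)(I-z^*z)^{-1/2}
$$
is a bijection of $\mathcal B$ that preserves $\mu$ \cite{Hu}. It satisfies
$\phi_z(0)=z$ and
\begin{equation}\label{eq:mob}
\begin{split}
&I-\phi_z(v)\phi_z(v')^*\\
&\quad=(I-zz^*)^{1/2}(I+vz^*)^{-1}(I-vv'^*)(I+zv'^*)^{-1}(I-zz^*)^{1/2}.
\end{split}
\end{equation}
\item[(iii)] For $v\in\mathcal B$ there is an expansion \cite{FK}
$$
\det(I-zv^*)^{-s}=\sum_{\mathbf m}(s)_{\mathbf m}K_{\mathbf m}(z,v),
$$
converging uniformly for $\|z\|\leq1$. Here $\mathbf m$ runs over the partitions
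with at most $l$ parts, $K_{\mathbf 0}=1$, and
$(s)_{\mathbf m}=\prod_{i=1}^l\prod_{j=1}^{m_i}(s-i+j)$, which is positive for
$s>l-1$. The polynomials $K_{\mathbf m}(\cdot,v)$ lie in mutually inequivalent
irreducible representations of $U(l)\times U(l)$.
\end{enumerate}

The first step is to replace $k$ by $l$, so that the corners $A_i$ have
densities on $\mathcal B$.

\begin{lm}\label{lm:reduce}
There are a constant $c>0$ and independent random matrices $U_1,U_2\in U(M+l)$,
none of them depending on $\psi$, such that
\begin{equation}\label{eq:reduce}
\Tr\cW^k(\psi)^2=c\,\mathbb E\,\Tr_{\cF_l}
\big[J_\psi^*\Gamma(U_1)J_\psi\,J_\psi^*\Gamma(U_2)J_\psi\big]
\end{equation}
for all unit vectors $\psi\in\cH_M$. Their lower right $l\times l$ corners $A_1$
and $A_2$ have laws proportional to $h^{M+l}d\mu$ and $h^{M+k}d\mu$.
\end{lm}
\begin{proof}
If $k\leq M$, take $c=1$ and both matrices Haar distributed, and use
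(\ref{eq:W}) and (i).

Let $k>M$, so that $l=M$. Let $U$ be Haar distributed in $U(M+k)$, let $D$ be
its upper left $M\times M$ corner, and put
$$
U_2=\begin{pmatrix}D&(I-DD^*)^{1/2}\\(I-D^*D)^{1/2}&-D^*\end{pmatrix}\in U(2M).
$$
By (i), the corner $-D^*$ has the stated law. The unitary matrices $U$ and
$U_2\oplus I_{k-M}$ have the same upper left corner. By the cosine-sine
decomposition they lie in the same double coset of $I_M\oplus U(k)$. Since
$\cW^k(\psi)=P_k\cW^k(\psi)P_k$, it follows that
$$
\cW^k(\psi)=P_k(Y\otimes I)P_k,\qquad Y=\mathbb E\,J_\psi^*\Gamma(U_2)J_\psi ,
$$
where $Y$ acts on the first factor of $\cF_k=\cF_M\otimes\cF_{k-M}$. Therefore
$$
\Tr\cW^k(\psi)^2=\Tr\big[\cW^k(\psi)(Y\otimes I)\big].
$$
The partial trace of $P_{M+k}$ over $\cF_{k-M}$ is supported in $\cH_{2M}$ and
commutes with $SU(N)$. By Schur's lemma it equals $cP_{2M}$, with
$c=\dim\cH_{M+k}/\dim\cH_{2M}$. Hence the partial trace of $\cW^k(\psi)$ over
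$\cF_{k-M}$ is $c\,\cW^M(\psi)$. This gives (\ref{eq:reduce}) with $U_1$ Haar
distributed in $U(2M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Let $\psi\in\cH_M$ be a unit vector, and form $X=\widehat U_1\widehat U_2$ on
$\C^M\oplus\C^M\oplus\C^l$ as in Section~\ref{sec:main}. Almost surely
$\|A_i\|<1$, so Lemma~\ref{lm:trace} applies without the factor $t$. It turns
(\ref{eq:reduce}) into
\begin{equation}\label{eq:two}
\Tr\cW^k(\psi)^2=c\,\mathbb E\Big[\det(I+A_2A_1)^a\,
\overline{\det(I+A_2A_1)}^{\,b}\,F(X^\flat)\Big],
\end{equation}
where $F(V)=\langle\psi\otimes\psi|\Gamma(V)|\psi\otimes\psi\rangle$ for
$V\in U(2M)$. For $a\neq b$ the weight in (\ref{eq:two}) is complex. We shall
integrate out the variables on which $F(X^\flat)$ does not depend.

The function $F$ is invariant under $U(M)\times U(M)$ on both sides. By the
cosine-sine decomposition it is a continuous function of the singular values of
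the upper right $M\times M$ block of $V$. Solving (\ref{eq:loop}) shows that this
block of $X^\flat$ is
$$
B_1(I+A_2A_1)^{-1}C_2 .
$$
Put $z=-A_1^*$ and $w=A_2$. By unitarity, $B_1^*B_1=I-zz^*$ and
$C_2C_2^*=I-ww^*$. The squares of the nonzero singular values of the block are
therefore the eigenvalues of
\begin{equation}\label{eq:E}
E(I-ww^*)E^*,\qquad E=(I-zz^*)^{1/2}(I-wz^*)^{-1}.
\end{equation}

For fixed $z$ we substitute $w=\phi_z(v)$. Formula (\ref{eq:mob}) with $v'=0$
gives $E=(I+vz^*)(I-zz^*)^{-1/2}$. With $v'=v$ it then shows that the matrix in
(\ref{eq:E}) equals $I-vv^*$. Thus $F(X^\flat)=f(v)$ for a continuous function
$f$ of $v$ alone, and $|f|\leq1$. Taking determinants in (\ref{eq:mob}) gives
$$
\det(I-wz^*)=\frac{h(z)}{\det(I+vz^*)},\qquad
h(w)=\frac{h(z)h(v)}{|\det(I+vz^*)|^2}.
$$
Write $m=M+k$. By Lemma~\ref{lm:reduce} and the invariance of $\mu$, formula
(\ref{eq:two}) becomes
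$$
\Tr\cW^k(\psi)^2=c'\int_{\mathcal B}f(v)\,h(v)^m\,\Theta(v)\,d\mu(v),
$$
where $c'>0$ does not depend on $\psi$ and
$$
\Theta(v)=\int_{\mathcal B}
\frac{h(z)^{M+l+m+N}}{\det(I+vz^*)^{m+a}\,\det(I+zv^*)^{m+b}}\,d\mu(z).
$$
Fubini's theorem applies because the integrand in (\ref{eq:two}) is bounded.

Now replace $z$ by $-z$ and expand both determinants by (iii). The measure
$h^{M+l+m+N}d\mu$ is finite and invariant under $U(l)\times U(l)$, so terms with
different $\mathbf m$ are orthogonal. We obtain
$$
\Theta(v)=\sum_{\mathbf m}(m+a)_{\mathbf m}\,(m+b)_{\mathbf m}
\int_{\mathcal B}|K_{\mathbf m}(z,v)|^2\,h(z)^{M+l+m+N}\,d\mu(z)>0 .
$$
For $\psi=\Omega$ we have $f=1$. Consequently
$$
\Tr\cW^k(\Omega)^2-\Tr\cW^k(\psi)^2
=c'\int_{\mathcal B}\big(1-\operatorname{Re}f(v)\big)\,h(v)^m\,\Theta(v)\,d\mu(v)
\ \geq\ 0 .
$$

If equality holds, then $f=1$ throughout $\mathcal B$. Let the eigenvalues of
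$I-vv^*$ tend to $(\frac12,0,\ldots,0)$. Since $F$ is continuous in the singular
values, we get $F(R)=1$, that is,
$\Gamma(R)(\psi\otimes\psi)=\psi\otimes\psi$. Lemmas~\ref{lm:coh}
and~\ref{lm:pure} finish the proof.
\end{proof}

The change of variables used here depends on having exactly two factors. For
$n\geq3$ and $a\neq b$ we do not know how to remove the phase of the
determinant.

\appendix
\section{Irreducibility of the Space of Invariant Vectors}

We recall why $\cH_M$ is irreducible. The first fundamental theorem of invariant
theory, in the form that covers both commuting and anticommuting variables
\cite{Ho}, states that the $H_M$-invariant polynomials are generated by the
invariant quadratic ones. Multiplication by an invariant quadratic polynomial
$Q$, and its adjoint $Q^*$, belong to the complexified Lie algebra of $G$. So
does the number operator, up to an additive constant.

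Let $\mathcal V\neq0$ be a closed $G$-invariant subspace of $\cH_M$. It is
invariant under the group generated by the number operator, so it is the sum of
its homogeneous parts. A nonzero homogeneous vector of least degree in
$\mathcal V$ is annihilated by every $Q^*$. It is thus orthogonal to every
nonempty product of invariant quadratic polynomials, and must be a multiple of
$\Omega$. Then $\mathcal V$ contains all such products, and $\mathcal V=\cH_M$.

\begin{thebibliography}{vHZ}

\bibitem[AK]{AK} M. A. Alhejji and E. Knill, \emph{Towards a resolution of the
spin alignment problem}, Commun. Math. Phys. {\bf 405} (2024), 119.

\bibitem[As]{As} T. Aschieri, PhD thesis (2025), Section 2.4, as quoted in
\cite{Re}.

\bibitem[CF]{CF} S. Chen, M. Fanizza, F. Girardi, L. Lami, F. A. Mele,
M. Walter and F. Witteveen, \emph{Optimal tomography of bosonic and fermionic
Gaussian states}, arXiv:2607.11847.

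\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and
reproducing kernels on bounded symmetric domains}, J. Funct. Anal. {\bf 88}
(1990), 64--89.

\bibitem[GL]{GL} V. Giovannetti, S. Lloyd, L. Maccone, J. H. Shapiro and
B. J. Yen, \emph{Minimum R\'enyi and Wehrl entropies at the output of bosonic
channels}, Phys. Rev. A {\bf 70} (2004), 022328.

\bibitem[HL]{HL} Y. Herasymenko, J. Lin, P. Verduyn Lunel and D. Grinko,
\emph{Approximate cloning of structured pure states}, arXiv:2610.06723.

\bibitem[Ho]{Ho} R. Howe, \emph{Remarks on classical invariant theory}, Trans.
Amer. Math. Soc. {\bf 313} (1989), 539--570.

\bibitem[Hu]{Hu} L. K. Hua, \emph{Harmonic Analysis of Functions of Several
Complex Variables in the Classical Domains}, Amer. Math. Soc., 1963.

\bibitem[Ka]{Ka} D. Kalaj, \emph{The Gromov--Ros conjecture for rank-one
symmetric spaces of noncompact type}, arXiv:2607.20055.

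\bibitem[Ku]{Ku} A. Kulikov, \emph{Functionals with extrema at reproducing
kernels}, Geom. Funct. Anal. {\bf 32} (2022), 938--949.

\bibitem[L]{L} E. H. Lieb, \emph{Proof of an entropy conjecture of Wehrl},
Commun. Math. Phys. {\bf 62} (1978), 35--41.

\bibitem[LS1]{LS1} E. H. Lieb and J. P. Solovej, \emph{Proof of an entropy
conjecture for Bloch coherent spin states and its generalizations}, Acta Math.
{\bf 212} (2014), 379--398.

\bibitem[LS2]{LS2} E. H. Lieb and J. P. Solovej, \emph{Proof of the Wehrl-type
entropy conjecture for symmetric $SU(N)$ coherent states}, Commun. Math. Phys.
{\bf 348} (2016), 567--578; arXiv:1506.07633.

\bibitem[Ne]{Ne} Yu. A. Neretin, \emph{Hua-type integrals over unitary groups
and over projective limits of unitary groups}, Duke Math. J. {\bf 114} (2002),
239--266.

\bibitem[Pe]{Pe} A. Perelomov, \emph{Generalized Coherent States and Their
Applications}, Springer, 1986.

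\bibitem[Re]{Re} R. Reuvers, \emph{Minimal output entropy for the channels that
add or remove a box of a Young diagram, and a Pauli principle for every
permutation symmetry}, arXiv:2609.33498.

\bibitem[Su]{Su} A. Sugita, \emph{Proof of the generalized Lieb--Wehrl
conjecture for integer indices larger than one}, J. Phys. A {\bf 35} (2002),
L621--L626.

\bibitem[vHZ]{vHZ} R. van Haastrecht and G. Zhang, \emph{Wehrl inequalities for
matrix coefficients of holomorphic discrete series}, arXiv:2412.18382.

\bibitem[W]{W} A. Wehrl, \emph{On the relation between classical and
quantum-mechanical entropy}, Rep. Math. Phys. {\bf 16} (1979), 353--358.

\bibitem[We]{We} R. F. Werner, \emph{Optimal cloning of pure states}, Phys.
Rev. A {\bf 58} (1998), 1827--1832.

\bibitem[Zh]{Zh} Zhang, preprint (2026), as quoted in \cite{Re}.

\end{thebibliography}
\end{document}
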